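\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\trdeg}{\mathrm{tr.deg}}
\newcommand{\KK}{\mathbb K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\calc}{\mathcal C}
\newcommand{\cale}{\mathcal E}
\newcommand{\call}{\mathcal L}
\newcommand{\calp}{\mathcal P}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calu}{\mathcal U}

\title{Measures on groups definable in arbitrary PAC fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

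\begin{document}
\maketitle

\begin{abstract}
We prove that every group definable in a pseudo-algebraically closed field is definably amenable. No assumption is made on the absolute Galois group, the characteristic or the degree of imperfection. This was known for perfect PAC fields which are bounded or Frobenius. The statement does not extend to interpretable groups.
\end{abstract}

\section{Introduction}

In this paper we show that every group definable in a pseudo-algebraically closed field carries a translation invariant measure. A field $K$ is \emph{pseudo-algebraically closed} (PAC) when $V(K)\neq\emptyset$ for all absolutely irreducible varieties $V$ over $K$. These fields go back to Ax \cite{A}, and their elementary theory is governed by the absolute Galois group, which can be any projective profinite group \cite{CDM81,FJ}. For us a \emph{definable} set is a subset of some $K^n$ defined with parameters in the language of rings. Sets defined in $K^{eq}$ are called \emph{interpretable}. A group of either kind is \emph{definably amenable} if its definable subsets carry a finitely additive probability measure invariant under left translation.

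Stable groups are definably amenable, while groups with a simple theory need not be \cite{CHK}. In a pseudo-finite field, an invariant measure is provided by the counting measure of \cite{CDM}. Halupczok \cite{Ha} extended that measure to perfect PAC fields with procyclic Galois group, and showed that a measure with the same properties does not exist beyond this case. Chatzidakis and Ramsey \cite{CR1} nevertheless proved definable amenability for the groups definable in perfect PAC fields which are $e$-free or $\omega$-free, or have free pro-$p$ Galois group. In \cite{CR2} they extended this to all bounded perfect PAC fields and all perfect Frobenius fields, which is the strongest earlier result we know of. Both papers build birationally invariant measures on varieties and pass to definable groups by the structure theorem of Hrushovski and Pillay \cite{HP} for bounded fields. The unbounded fields they treat are reached as ultraproducts of bounded ones. This leaves out imperfect fields, and also those perfect PAC fields which are not elementarily equivalent to such an ultraproduct. We remove all the hypotheses.

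\medskip\noindent
\textbf{Theorem.} \emph{Let $K$ be any PAC field and $G$ a group definable in $K$. Then $G$ is definably amenable, and the measure can be chosen invariant under both left and right translations.}
\medskip

The theorem is sharp in the following sense. The introduction of \cite{CR2} observes that, because any graph can be interpreted in a perfect PAC field, some of these fields carry groups which are not definably amenable. Those groups are called definable there, but the vertices of the graph are Galois extensions of $K$, and the construction gives groups in $K^{eq}$. Our theorem shows that no such example lives on a subset of $K^n$. See Remark \ref{eq}.

The proof does not compare $G$ with an algebraic group. We work in the extensions of $K$ which have the same absolute Galois group as $K$. There, types are described by sections of Galois groups. Sections are measured by lifting generators at random, as in Jarden and Kiehne \cite{JK} and in \cite{CR1}, and projectivity lets us do this for any Galois group. The resulting measures respect isomorphisms of fields but not definable bijections. The main step is therefore to attach to each generic point $x$ of $G$ a field $E_x$, commensurable with the field generated by $x$, such that $E_{hx}=E_x$ for all $h\in G(K)$. The existence of such an invariant is in the spirit of the theorem of Schlichting and Bergman--Lenstra \cite{S,BL}. Its construction borrows the use of canonical bases from the group configuration theorem (see \cite{HP}) and from \cite{BD}. In imperfect fields one must first find the generic points. We do so by maximising a rank, as is done for groups in simple theories \cite{P}.

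Section 2 collects what we need about definable sets. Section 3 constructs generic points, and is only needed for imperfect fields. Section 4 defines the measure when the degree of imperfection is finite. Section 5 treats the remaining fields, discusses interpretable groups, and ends with some questions.

\section{Preliminaries}

\begin{notation}
For a field $F$ we write $F^s$, $F^{alg}$ and $\gal(F)$ for its separable closure, algebraic closure and absolute Galois group. Varieties are geometrically integral. Homomorphisms of profinite groups are continuous.
\end{notation}

\begin{fact}\label{facts}
\begin{enumerate}
\item \textup{(\cite[11.1.1, 11.2.5, 13.4.6]{FJ})} The rational points of a variety over a PAC field are Zariski dense. Algebraic extensions of PAC fields are PAC. Every field has a regular extension which is PAC.
\item \textup{(\cite[11.6.2, 22.3.2]{FJ})} If $F$ is PAC then $\gal(F)$ is projective: every homomorphism from $\gal(F)$ to a profinite group $A$ lifts along every epimorphism $B\to A$ of profinite groups.
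\item \textup{(\cite[20.3.3]{FJ})} Let $F_1,F_2$ be PAC fields of the same degree of imperfection, separable over a common subfield $E$. If some isomorphism $\gal(F_1)\to\gal(F_2)$ commutes with the restriction maps to $\gal(E)$, then $F_1\equiv_E F_2$.
\item \textup{(\cite[4.5]{CP})} Let $F$ be PAC and let $E$ be a subfield having a $p$-basis in common with $F$ (no condition in characteristic $0$). The model-theoretic algebraic closure of $E$ in $F$ is $E^s\cap F$.
\end{enumerate}
\end{fact}

\begin{rem}\label{ultra}
If each inclusion $F_i\subseteq F_i'$ induces an isomorphism of absolute Galois groups, then so does an ultraproduct of these inclusions. Indeed, the hypothesis says that separable irreducible polynomials over $F_i$ stay irreducible over $F_i'$, and that every finite separable extension of $F_i'$ is generated by a root of one of them. This is first order in each degree.
\end{rem}

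\begin{para}\textbf{Setting.}
Until the end of Section 4, $K$ is a PAC field of finite degree of imperfection, and $P=\gal(K)$. In characteristic $p$, fix a $p$-basis $b$ of $K$, and let $b_1,\dots,b_q$ be the corresponding monomial basis of $K$ over $K^p$. In any field with $p$-basis $b$, the equation $x=\sum_i\lambda_i(x)^pb_i$ defines a bijection $\lambda=(\lambda_1,\dots,\lambda_q)$ from elements to $q$-tuples, whose inverse is polynomial. We apply $\lambda$ to tuples coordinatewise, and $\lambda^m$ is its $m$-th iterate. In characteristic $0$ we put $q=1$ and $\lambda=\mathrm{id}$, and ignore $p$-bases. Automorphisms which fix $K$ commute with $\lambda$.

By an \emph{extension of $K$} we always mean a regular field extension in which $b$ is still a $p$-basis. Elementary extensions are of this kind. For a tuple $a$ in an extension, $K\la a\ra=\bigcup_mK(\lambda^ma)$ is again an extension. The \emph{$\lambda$-type} of $a$ is the $K$-isomorphism class of $(K\la a\ra,a)$.
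\end{para}

\begin{lem}\label{lambda}
\begin{enumerate}
\item If $a'$ is separably algebraic over $K(a)$, then $\lambda^ma'\in K(\lambda^ma,a')$ for all $m$. In particular $K(\lambda^ma)^s$ depends only on $K(a)^s$ and $m$.
\item Let $f$ be a $K$-definable function, or a $K$-definable relation with finitely many values at each point. There is $c$ such that, for each $m$, there are finitely many polynomials $F_j$ over $K$ with the following property. In any elementary extension, every coordinate of $\lambda^mf(a)$ is a simple root of one of the $F_j(\lambda^{m+c}a,Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $F=K(\lambda a,a')$. Then $K(a)\subseteq F^p(b)$, and by separability $a'\in K(a,a'^p)\subseteq F^p(b)$. Hence $\lambda a'\in F$. Now use induction on $m$.

(2) Fact \ref{facts}(4) and compactness give $c$ and the case $m=0$. By (1), $\lambda^mf(a)$ is then always separably algebraic over $K(\lambda^{m+c}a)$, and compactness applies again.
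\end{proof}

\begin{para}\label{sections}\textbf{Sections.}
An extension $M$ of $K$ is \emph{tight} if the restriction $\gal(M)\to P$ is an isomorphism. Then $M^s=M\otimes_KK^s$, and $P$ acts on $M^s$. For an extension $E$, let $\Sigma(E)$ be the set of homomorphisms $s:P\to\gal(E)$ which are sections of the restriction map. The fixed field $M_s\subseteq E^s$ of $s(P)$ is tight. Conversely, if $M\supseteq E$ is tight, then $M\cap E^s=M_s$, where $s$ is the action of $P$ on $E^s$.

For $L/E$ Galois, $s|_L$ denotes the induced map $P\to\gal(L/E)$. Projectivity gives:
\begin{quote}
$(*)$ Every homomorphism $P\to\gal(L/E)$ which induces the natural action on $L\cap K^s$ is of the form $s|_L$ with $s\in\Sigma(E)$.
\end{quote}
To see this, combine it with the action on $K^s$ to get a map to $\gal(LK^s/E)$, and lift that map. A subset of $\Sigma(E)$ has \emph{finite level} if membership in it depends only on $s|_L$, for some finite Galois $L/E$.
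\end{para}

\begin{lem}\label{tight}
Every tight $M$ is contained in a tight PAC extension $F$ of $K$. We have $K\prec F$, and any two such $F$ are elementarily equivalent over $M$.
\end{lem}

\begin{proof}
Take a regular PAC extension of $M$. Extend $b$ to a $p$-basis of it, and adjoin all $p$-power roots of the new basis elements. The result $F'$ is PAC, has $p$-basis $b$, and is regular over $M$. Let $F$ be the fixed field of a section of $\gal(F')\to\gal(M)\simeq P$. The other assertions follow from Fact \ref{facts}(3).
\end{proof}

For a $K$-definable set $D$ and a tight $M$, we put $D(M)=D(F)\cap M^n$, with $F$ as in the lemma. By Fact \ref{facts}(4), definable functions send $M$-points to $M$-points. In particular $G(M)$ is a group if $G$ is.

\begin{para}\textbf{Tests.}
A \emph{test} for $n$-tuples consists of an integer $m$, a locally closed $K$-subscheme $T$ of $\mathbb A^{nq^m}$, a finite group $B$, and a $B$-torsor $T'\to T$. Let $M$ be tight and $a\in M^n$. If $\lambda^ma\in T$, then the fibre of $T'$ at $\lambda^ma$ is the base change of a $B$-torsor over $K$, unique up to isomorphism. The \emph{outcome} of the test at $a$ is this isomorphism class, or else the statement ``$\lambda^ma\notin T$''. The next lemma is a weak form of the description of definable sets due to Cherlin, van den Dries and Macintyre. We include its proof.
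\end{para}

\begin{lem}\label{tests}
For each $K$-definable set $D$ there are finitely many tests whose outcomes at $a\in M^n$ determine whether $a\in D(M)$, independently of the tight extension $M$.
\end{lem}

\begin{proof}
Otherwise, for each finite set $i$ of tests there are tight PAC fields $M_i,M_i'$ and tuples $a_i\in D(M_i)$, $a_i'\notin D(M_i')$ with the same outcomes on $i$. Choose an ultrafilter for which each test belongs to almost all $i$. Let $(M,a)$ and $(M',a')$ be the ultraproducts, and $K^*$ the ultrapower of $K$. By Remark \ref{ultra}, $\gal(M)\simeq\gal(K^*)\simeq\gal(M')$.

The tests with $B$ trivial show that $a$ and $a'$ have the same $\lambda$-type. Identify $K\la a\ra$ and $K\la a'\ra$ with one field $E$. Restriction from $M$ and from $M'$ gives two maps $\gal(K^*)\to\gal(E)$. Any finite Galois extension $L/E$ is the fibre at $\lambda^ma$ of some test, with $B=\gal(L/E)$. The fibres of this test over $M$ and $M'$ come from the same torsor over $K^*$. So the two maps become conjugate in $\gal(L/E)$. By compactness of $\gal(E)$ they are conjugate, and after changing the embedding $E^s\to M'^s$ they are equal. Fact \ref{facts}(3) gives $M\equiv_EM'$, a contradiction.
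\end{proof}

\begin{cor}\label{level}
If $E$ is an extension of $K$, $a$ is a tuple in $E^s$, and $D$ is $K$-definable, then $\{s\in\Sigma(E): a\in D(M_s)\}$ has finite level.
\end{cor}

\begin{proof}
Take a finite Galois $L/E$ which contains $a$ and splits the fibres at $a$ of the tests for $D$.
\end{proof}

\begin{cor}\label{free}
\begin{enumerate}
\item The theory of $K$ eliminates $\exists^\infty$.
\item Let $D$ be a non-empty $K$-definable set. There is $m$ such that, if $d$ is the dimension of the Zariski closure of $\lambda^m(D(K))$, then for some tight $M$ and some $v\in D(M)$ we have $\trdeg(K(\lambda^{m+j}v)/K)=q^jd$ for all $j\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Pulling back along $\lambda\inv$, we may assume that the tests for $D$ all use the same $m$. Let $V$ be a component of maximal dimension of the Zariski closure of $\lambda^m(D(K))$. It is a variety, since its $K$-points are dense. We claim that there are a variety $V'$ and an \'etale map $V'\to V$ sending $V'(M)$ into $\lambda^m(D(M))$ for every tight $M$.

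Choose a smooth dense open $V^\circ\subseteq V$ which is contained in, or disjoint from, the base $T$ of each test. Let $T^*\to V^\circ$ be the product of the torsors defined over $V^\circ$. Pick $a\in D(K)$ with $\lambda^ma\in V^\circ$, and let $T^*_0$ be the fibre there. The scheme of torsor isomorphisms from $T_0^*\times V^\circ$ to $T^*$ is finite \'etale over $V^\circ$, and has a $K$-point above $\lambda^ma$. Let $V'$ be the connected component of this point. It is smooth and connected with a rational point, so it is a variety. The images of its $M$-points have the same outcomes as $a$. This proves the claim.

(1) Apply the claim in an elementary extension $K'$. It shows that a definable subset of $K'^n$ is infinite if and only if it contains the image of $V'(K')$ under a non-constant morphism $V'\to\mathbb A^n$, for some affine variety $V'$. Thus in a definable family, both being infinite and being finite are countable disjunctions of first-order conditions. By compactness both are definable.

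(2) Let $t$ be a separating transcendence basis of $K(V')$ over $K$. Let $\Lambda$ be the union of the rational function fields $K(t^{(j)})$, where $t^{(0)}=t$, the tuple $t^{(j)}$ has length $q^jd$, and $t^{(j)}=\lambda\inv(t^{(j+1)})$. This is an extension of $K$ in which $\lambda^jt=t^{(j)}$. In characteristic $p$, the coordinates of $t$ are $p^j$-th powers of independent linear forms in $t^{(j)}$ over $K^{alg}$. So in all cases $K^{alg}(t)$ is separably closed in $K^{alg}\Lambda$. Hence $K(V')\otimes_{K(t)}\Lambda$ is a field, and an extension of $K$. Embed it in a tight $M$. The generic point of $V'$ maps to $\lambda^mv$ for some $v\in D(M)$. As $K(\lambda^mv)^s=K(t)^s$, Lemma \ref{lambda}(1) concludes.
\end{proof}

\section{Generic points of a definable group}

Let $G$ be a group definable in $K$. This section proves the following.

\begin{prop}\label{generic}
After replacing $G$ by a definably isomorphic group, there is a finite set $\calp$ of $\lambda$-types with the following properties. For $M$ tight, call $x\in G(M)$ \emph{generic} if its $\lambda$-type is in $\calp$. Then:
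\begin{enumerate}
\item for some tight $M$, the group $G(M)$ has a generic point;
\item if $x$ is generic and $h\in G(K)$, then $hx$ is generic.
\end{enumerate}
\end{prop}

If $K$ is perfect, one takes the generic points of the top-dimensional components of the Zariski closure of $G$, and applies Corollary \ref{free}(2) and Fact \ref{facts}(4). In general this fails, since $\lambda$ is a definable bijection which changes dimension.

\begin{para}\textbf{Conventions.}
Let $\KK\succ K$ be a monster model, and let $c$ be given by Lemma \ref{lambda}(2) for the multiplication of $G$. The locus over $\KK$ of a tuple from an elementary extension of $\KK$ is a variety.

A family of affine varieties is \emph{bounded} if their ideals are generated in degree at most some fixed $\delta$. The \emph{code} of a member is the reduced echelon basis of the space of polynomials of degree at most $\delta$ vanishing on it. The code generates the field of definition. We use the standard bounds for polynomial ideals \cite{DS} in the following form. The geometric components of the members of an algebraic family, and the closures of their projections, form bounded families. In bounded families, geometric integrality, dimension, inclusion and dominance of projections are first-order conditions on codes.
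\end{para}

\begin{defn}
A \emph{notion of largeness} is a collection $\call$ of $\KK$-definable subsets of $G$, called \emph{large}, such that:
\begin{itemize}
\item $G$ is large and $\emptyset$ is not;
\item $Y\cup Y'$ is large if and only if $Y$ or $Y'$ is;
\item if $Y$ is large and $h\in G(\KK)$, then $Yh$ is large;
\item for every $K$-definable family $(Y_a)$, the set of $a$ for which $Y_a$ is large is $K$-definable.
\end{itemize}
A point $g$ of $G$ in an elementary extension of $\KK$ is \emph{wide} if every $\KK$-definable set containing it is large.
\end{defn}

The non-empty sets form a notion of largeness. Every large set contains a wide point, and if $g$ is wide then so is $gh$ for $h\in G(\KK)$.

\begin{lem}\label{large}
There is a notion of largeness such that, as $g$ ranges over the wide points, $\lambda^{2c}g$ has only finitely many loci over $\KK$, all defined over $K$.
\end{lem}

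\begin{proof}
For a Zariski closed set $Z$, write $[Z]=\{g\in G:\lambda^{3c}g\in Z\}$. Let $\rho(\call)$ be the least dimension of a closed set $Z$ over $\KK$ with $[Z]$ large. These integers are bounded, so we may choose $\call$ for which $\rho=\rho(\call)$ is maximal. Below, ``large'' and ``wide'' refer to $\call$. By definability of $\call$, there is a closed set $W$ of dimension $\rho$, defined over $K$, with $[W]$ large.

Suppose that $\dim Z\leq\rho$, that $g\in[Z]$ is wide, and that $h\in G(\KK)$. Then $\lambda^{3c}g$ is a generic point over $\KK$ of a $\rho$-dimensional component of $Z$. The coordinates of $\lambda^{2c}(gh)$ are simple roots of polynomials $F_j(\lambda^{3c}g,\lambda^{3c}h,Y)$ from a fixed finite list. So the locus $C$ of $(\lambda^{3c}g,\lambda^{2c}(gh))$ over $\KK$ has dimension $\rho$, and is a component of a closed set given by $Z$ and some of these polynomials. Hence:
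\begin{quote}
$(\dagger)$ For fixed $Z$ and $h$ there are only finitely many such $C$. For $Z=W$ and variable $h$, they lie in a bounded family.
\end{quote}

For a definable $Y\subseteq G$, let $\calq(Y)$ be the set of loci over $\KK$ of the tuples $\lambda^{2c}(gh)$, where $g\in[W]$ is wide, $h\in G(\KK)$, and $gh\in Y$. Clearly $\calq(Y\cup Y')=\calq(Y)\cup\calq(Y')$. A variety $Q$ is in $\calq(Y)$ if and only if there are $h$ and a $\rho$-dimensional variety $C$ in the bounded family, with second projection dense in $Q$, such that
\[
\{g\in[W]: gh\in Y\text{ and }(\lambda^{3c}g,\lambda^{2c}(gh))\in C\}
\]
is large. Indeed, a wide point of this set gives a generic point of $C$, by minimality of $\rho$. Therefore the set of codes of members of $\calq(Y)$ is $K$-definable, uniformly in $Y$.

Suppose that $\calq(G)$ is infinite. By Corollary \ref{free}(1),
\[
\call_1=\{Y:\calq(Yh)\text{ is infinite for some }h\in G(\KK)\}
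\]
is a notion of largeness. Let $\dim Z\leq\rho$ and $h\in G(\KK)$. Every member of $\calq([Z]h)$ is the locus of $\lambda^{2c}(gh)$ for some wide $g\in[Z]$, so $\calq([Z]h)$ is finite by $(\dagger)$. Thus $\rho(\call_1)>\rho$, contradicting maximality.

So $\calq(G)$ is finite. It is $K$-definable and $K\prec\KK$, so its members are defined over $K$. Now $\call_2=\{Y:\calq(Y)\neq\emptyset\}$ is a notion of largeness. Suppose that the locus of $\lambda^{2c}g$ is not in $\calq(G)$. Then some constructible set $S$ over $\KK$ contains $\lambda^{2c}g$ but no generic point of a member of $\calq(G)$. The set $Y=\{g'\in G:\lambda^{2c}g'\in S\}$ has $\calq(Y)=\emptyset$, so $g$ is not wide for $\call_2$. Hence $\call_2$ is as required.
\end{proof}

\begin{lem}\label{u}
There is a $K$-definable finite-to-one map $u$ on $G$ such that $K(u(hx))^s=K(u(x))^s$ for all $x\in G(\KK)$ and $h\in G(K)$.
\end{lem}

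\begin{proof}
Use the notion of largeness of Lemma \ref{large}. The loci of $\lambda^cg$, for $g$ wide, form a finite set $\calq$ of $K$-varieties. For $x\in G(\KK)$, let $\calc(x)$ be the set of loci over $\KK$ of the tuples $(\lambda^cg,gx)$ with $g$ wide. As in $(\dagger)$, the set $\calc(x)$ is finite, of bounded size, and lies in a bounded family independent of $x$. A member $C$ of that family is in $\calc(x)$ if and only if it projects densely to some $Q\in\calq$ with $\dim Q=\dim C$, and the set
\[
\{g:(\lambda^cg,gx)\in C,\ \lambda^cg\notin Q'\text{ for all }Q'\in\calq\text{ with }Q'\subsetneq Q\}
\]
is large. So $\calc(x)$ is uniformly $K$-definable.

Let $u(x)$ be the tuple of coefficients of $\prod(T-\sum_j\gamma_jT_j)$, where $(\gamma_j)_j$ runs over the codes of the members of $\calc(x)$, padded with zeros to a fixed length. This polynomial has distinct roots in $T$. So $K(u(x))^s$ is the separable closure of the field generated over $K$ by these codes.

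The map $u$ is finite-to-one. Indeed, fix a wide $g$. If $u(x')=u(x)$, then $(\lambda^cg,gx')$ is a generic point of a member of $\calc(x)$. Only finitely many such points have first component $\lambda^cg$.

Now let $h\in G(K)$ and let $g$ be wide. Put $y=gx=(gh\inv)(hx)$, $a=\lambda^cg$ and $a'=\lambda^c(gh\inv)$. Let $C\in\calc(x)$ and $C'\in\calc(hx)$ be the loci of $(a,y)$ and $(a',y)$, and let $F$ be generated over $K$ by the code of $C$. Both $a$ and $a'$ are algebraic over $K(\lambda^{2c}g)$, which is free from $\KK$ over $K$ by Lemma \ref{large}. So the regular extension $K(a,a')$ of $K$ is linearly disjoint from $\KK$. Also $y$ is separably algebraic over $\KK(a)$, and hence over $F(a)$, because $C$ is defined over $F$. It follows that $F(a,a',y)$ is separable over $F$ and free from $\KK$ over $F$. Therefore the locus of $(a,a',y)$ over $\KK$ is defined over $F^s$, and so is $C'$.

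Every member of $\calc(hx)$ arises as such a $C'$. Thus $u(hx)\in K(u(x))^s$, and the reverse inclusion follows on using $h\inv$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Apply Corollary \ref{free}(2) to $D=u(G)$, obtaining $m$ and $d$. Call $v\in D(\KK)$ \emph{free} if $\trdeg(K(\lambda^{m+j}v)/K)=q^jd$ for all $j$. By Lemmas \ref{lambda}(1) and \ref{u}, if $u(x)$ is free then so is $u(hx)$ for $h\in G(K)$.

The free points have only finitely many $\lambda$-types. Indeed, if $v$ is free, then $\lambda^mv$ is a generic point of one of the finitely many $d$-dimensional components $V$ of the closure of $\lambda^m(D(K))$. Fix coordinates $t$ which form a separating transcendence basis of $K(V)$. By Lemma \ref{lambda}(1), each tuple $\lambda^jt$ is algebraically independent over $K$, and this determines the $\lambda$-type of $t$. Moreover $K\la v\ra=K\la t\ra(\lambda^mv)$, and the coordinates of $\lambda^mv$ are roots of fixed polynomials over $K(t)$.

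By Lemma \ref{lambda}(2) applied to $u\inv$, the pairs $(x,u(x))$ with $u(x)$ free also have only finitely many $\lambda$-types. Let $\calp$ be the set of these, and replace $G$ by the graph of $u$. Freeness of $u(x)$ depends only on the $\lambda$-type of $(x,u(x))$, so (2) holds. Corollary \ref{free}(2) gives (1).
\end{proof}

\section{Definition of the measure in finite degree of imperfection}

We fix $G$ and $\calp$ as in Proposition \ref{generic}.

\subsection{Measures on sections}

\begin{prop}\label{mu}
There are an ordered field $R$ and, for each extension $E$ of $K$, a finitely additive $R$-valued probability measure $\mu_E$ on the finite level subsets of $\Sigma(E)$, such that:
\begin{enumerate}
\item $\mu_E(S)>0$ whenever $S\neq\emptyset$;
\item every $K^s$-isomorphism $E^s\to E'^s$ which maps $E$ onto $E'$ carries $\mu_E$ to $\mu_{E'}$.
\end{enumerate}
\end{prop}

\begin{proof}
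For each finite Galois extension $k/K$, choose generators $\sigma_1,\dots,\sigma_e$ of $\gal(k/K)$. They define an epimorphism $\pi:\hat F_e\to\gal(k/K)$ from the free profinite group of rank $e$. By projectivity, choose $\iota:P\to\hat F_e$ such that $\pi\iota$ is the restriction map.

Let $S\subseteq\Sigma(E)$ be determined by a finite Galois extension $L/E$ with $L\cap K^s\subseteq k$. Choose $\bar\tau\in\gal(L/E)^e$ uniformly among the tuples which agree with $\bar\sigma$ on $L\cap K^s$. It defines $\varphi_{\bar\tau}:\hat F_e\to\gal(L/E)$, and by $(*)$ we have $\varphi_{\bar\tau}\iota=s|_L$ for some $s\in\Sigma(E)$. Let $\mu_{E,k}(S)\in\mathbb Q$ be the probability that $s\in S$.

This does not depend on $L$. Indeed, $\tau_j$ is uniform in a coset of the image of $\gal(K^sE)$ in $\gal(L/E)$, and restriction to a smaller $L$ preserves this description. Take an ultrafilter on the set of all $k$ which contains every set $\{k:k\supseteq k_0\}$. Let $R$ be the corresponding ultrapower of $\mathbb Q$, and let $\mu_E(S)$ be the class of $(\mu_{E,k}(S))_k$. Additivity and (2) are clear, since $\pi$ and $\iota$ do not depend on $E$.

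For (1), let $s\in S$. For all large $k$, the map $s|_L$ factors through some $\bar s:\gal(k/K)\to\gal(L/E)$. The choice $\tau_j=\bar s(\sigma_j)$ gives $\varphi_{\bar\tau}\iota=\bar s\pi\iota=s|_L$. So $\mu_{E,k}(S)>0$.
\end{proof}

When $K$ is perfect and $P=\hat F_e$, one can take $\iota$ to be the identity, and this is the counting of \cite{CR1}. In general $\mu_E(S)$ may be infinitesimal.

\subsection{A field invariant under translation}

\begin{para}\textbf{The group $N_x$.}
Let $x\in G(M)$ be generic. Put $\Omega_x=K\la x\ra^s\subseteq M^s$, and let $s_x\in\Sigma(K\la x\ra)$ be the action of $P$ on $\Omega_x$. By Fact \ref{facts}(4), for $h\in G(K)$ we have $\Omega_{hx}=\Omega_x$, with the same action of $P$.

A \emph{partner} of $x$ is a generic point $z\in G(M')$, where $M'$ is tight and contains $M\cap\Omega_x$, such that $\Omega_z$ and $\Omega_x$ are free over $K$. They are then linearly disjoint over $K^s$. Let $N_x$ be the group of those $\sigma\in\aut(\Omega_x/K^s)$ such that, for every partner $z$,
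\begin{quote}
$\sigma$ extends to an automorphism of $(\Omega_z\Omega_x)^s$ which is the identity on $\Omega_z$ and fixes $z\inv x$.
\end{quote}
We do not ask that $\sigma$ fix $x$. For $h\in G(K)$, the point $z$ is a partner of $x$ if and only if $hz$ is a partner of $hx$, and $(hz)\inv(hx)=z\inv x$. Hence
\[
N_{hx}=N_x .
\]
\end{para}

\begin{lem}\label{N}
Let $\xi$ be a tuple whose $\lambda$-type is in $\calp$. Put $A=K\la\xi\ra$ and $\Omega=A^s$. There is a finite Galois extension $L/A$ such that, for $s\in\Sigma(A)$, whether $\xi\in G(M_s)$ depends only on $s|_L$. Moreover, if $\xi\in G(M_s)$ and $N_s$ denotes the group $N_\xi$ computed in $M_s$, then:
\begin{enumerate}
\item $N_s$ depends only on $s|_L$, and takes only finitely many values;
\item $N_s$ contains $\gal(\Omega/LK^s)$ as a subgroup of finite index;
\item $s(P)$ normalises $N_s$.
\end{enumerate}
\end{lem}

\begin{proof}
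For each $\lambda$-type in $\calp$, take a realisation $\zeta$ with $K\la\zeta\ra$ linearly disjoint from $A$ over $K$. Let $A_\zeta=K\la\zeta\ra A$, and let $\Omega_\zeta=K\la\zeta\ra^s\subseteq A_\zeta^s$. Call $r\in\Sigma(A_\zeta)$ \emph{admissible} if $\zeta,\xi\in G(M_r)$. By Lemma \ref{lambda}(2), as $r$ varies over the admissible sections, $\zeta\inv\xi$ takes only finitely many values $\eta$ in $A_\zeta^s$. For each of them, let $N_{\zeta,\eta}$ be the group of those $\sigma\in\aut(\Omega/K^s)$ which extend to an automorphism of $A_\zeta^s$ fixing $\Omega_\zeta$ pointwise and fixing $\eta$.

Say that $(\zeta,\eta)$ \emph{occurs over} $s$ if some admissible $r$ with $r|_\Omega=s$ has $\zeta\inv\xi=\eta$. Up to isomorphism, the partners of $\xi$ in $M_s$ are given by such pairs $(\zeta,r)$. So $N_s$ is the intersection of the $N_{\zeta,\eta}$ over the pairs which occur over $s$.

At least one pair occurs. By Proposition \ref{generic}(1), there are $\zeta$ and $s'\in\Sigma(K\la\zeta\ra)$ with $\zeta\in G(M_{s'})$. Together, $s'$ and $s$ define an action of $P$ on $\Omega_\zeta\Omega$, which lifts by $(*)$ to an admissible section.

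By Corollary \ref{level}, choose finite Galois extensions $L_\zeta/A_\zeta$ such that $r|_{L_\zeta}$ determines whether $r$ is admissible and, if so, the value of $\zeta\inv\xi$. Since $A_\zeta/A$ is regular, $L_\zeta\cap\Omega$ is finite over $A$. Choose a finite Galois $L/A$ such that:
\begin{itemize}
\item $s|_L$ determines whether $\xi\in G(M_s)$;
\item $L$ contains every $L_\zeta\cap\Omega$;
\item the ideal of each $\eta$ over $\Omega_\zeta\Omega$ has generators with coefficients in $\Omega_\zeta L$.
\end{itemize}

(1) Suppose that $(\zeta,\eta)$ occurs over $s$, witnessed by $r$, and that $s'|_L=s|_L$. Then $r|_{L_\zeta}$ and $s'$ agree on $L_\zeta\cap\Omega$. As $A_\zeta/A$ is regular,
\[
\gal(L_\zeta\Omega/A_\zeta)\simeq\gal(L_\zeta/A_\zeta)\times_{\gal((L_\zeta\cap\Omega)/A)}\gal(\Omega/A).
\]
So $r|_{L_\zeta}$ and $s'$ define a map from $P$ to this group. By $(*)$ it lifts to a section, which witnesses that $(\zeta,\eta)$ occurs over $s'$. There are only finitely many pairs $(\zeta,\eta)$, so (1) follows.

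(2) Let $\sigma\in\gal(\Omega/LK^s)$. The automorphism $\mathrm{id}\otimes\sigma$ of $\Omega_\zeta\Omega$ preserves the ideal of $\eta$, so it extends to an automorphism of $A_\zeta^s$ fixing $\eta$. Hence $\gal(\Omega/LK^s)\subseteq N_{\zeta,\eta}$.

On the other hand, $\xi=\zeta\eta$ in some $G(M_r)$, so $\xi$ is algebraic over $K\la\zeta,\eta\ra$. The extension of any $\sigma\in N_{\zeta,\eta}$ fixes this field pointwise. Thus $\xi$ has a finite orbit under $N_{\zeta,\eta}$. Its stabiliser lies in $\gal(\Omega/AK^s)$, in which $\gal(\Omega/LK^s)$ has finite index.

(3) If $r$ witnesses that $(\zeta,\eta)$ occurs over $s$, then $r(P)$ fixes $\eta$ and preserves both $\Omega_\zeta$ and $\Omega$. Conjugating extensions by elements of $r(P)$ shows that $s(P)$ normalises $N_{\zeta,\eta}$.
\end{proof}

\begin{notation}
Fix one tuple $\xi_i$ of each $\lambda$-type in $\calp$, with corresponding fields $A_i\subseteq L_i\subseteq\Omega_i$ as in Lemma \ref{N}. We regard the $\Omega_i$ as disjoint. If $x$ is generic with the $\lambda$-type of $\xi_i$, let $L_x$ be the image of $L_i$ under any $K^s$-isomorphism $\Omega_i\to\Omega_x$ sending $\xi_i$ to $x$. Let $E_x\subseteq\Omega_x$ be the fixed field of the group $N_x\,s_x(P)$. For $k/K$ finite Galois, say that $x$ is \emph{$k$-split} if $E_x\subseteq kL_x$.
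\end{notation}

\begin{cor}\label{E}
Let $x\in G(M)$ be generic.
\begin{enumerate}
\item $E_x$ is an extension of $K$ contained in $M$, with separable closure $\Omega_x$. We have $E_{hx}=E_x$ for all $h\in G(K)$.
\item $E_x$ depends only on the restriction of $s_x$ to $L_x$, and $x$ is $k$-split for some $k$.
\item Fix $i$ and $k$. As $s$ ranges over the sections for which $\xi_i$ is a $k$-split point of $G(M_s)$, the field $E_{\xi_i}\subseteq\Omega_i$ takes only finitely many values.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume $x=\xi_i$, and we drop the index. By Lemma \ref{N}, $B=N_s\,s(P)$ is a group. It contains $B_0=\gal(\Omega/LK^s)\,s(P)$ with finite index, and $B_0$ is open in $\gal(\Omega/A)$. So $B$ has finite orbits on $\Omega$ and is compact for the topology of pointwise convergence. Hence $\Omega/E_x$ is Galois with group $B$. The field $E_x$ is closed under $\lambda$ and lies in $M_s$, so it is an extension of $K$. Its invariance follows from that of $N_x$ and $s_x$. This proves (1).

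Both $N_s$ and $B_0$ depend only on $s|_L$. Also $E_x$ lies in the fixed field of $B_0$, which is a finite extension of $A$ inside $LK^s$. This proves (2).

If $E_x\subseteq kL$, then $B\cap\gal(\Omega/A)$ is one of the finitely many subgroups of $\gal(\Omega/A)$ containing $\gal(\Omega/kL)$. This subgroup and $N_s$ generate $B$, which proves (3).
\end{proof}

Without a bound on $k$ there may be infinitely many fields $E_x$, when $K$ is unbounded. The next lemma lets us work with a single $k$.

\begin{lem}\label{split}
Let $H\subseteq G(K)$ be finite and closed under inverses. There is a finite Galois $k/K$ such that $k$-split generic points exist and, whenever $x$ is $k$-split and $h\in H$, also $hx$ is $k$-split.
\end{lem}

\begin{proof}
By Lemma \ref{lambda}(2), the product $h\xi_i$ takes only finitely many values in $\Omega_i$ as $h\in H$ and the section vary. So, up to $K^s$-isomorphism, there are only finitely many fields $L_xL_{hx}$ with $x$ generic and $h\in H$. Each is a finite separable extension of $K\la x\ra$, and therefore meets $K^s$ in a finite extension of $K$. Choose $k$ containing all of these, and so large that some generic point is $k$-split.

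Then $kL_xL_{hx}$ is regular over $k$, so $kL_xL_{hx}\cap K^sL_{hx}=kL_{hx}$. If $x$ is $k$-split, then $E_{hx}=E_x$ lies in $kL_x$. It also lies in $K^sL_{hx}$ by Corollary \ref{E}(2). Hence it lies in $kL_{hx}$.
\end{proof}

\subsection{The measure on $G$}

\begin{para}\textbf{Definition of the measure.}
Fix $H$ and $k$ as in Lemma \ref{split}. Let $\cale$ be the set of all the fields $E_{\xi_i}\subseteq\Omega_i$ of Corollary \ref{E}(3), for all $i$. It is finite and non-empty.

Let $x$ be a $k$-split generic point with the $\lambda$-type of $\xi_i$. A \emph{frame} of $x$ is the restriction to $E_x$ of a $K^s$-isomorphism $\Omega_x\to\Omega_i$ sending $x$ to $\xi_i$. A frame is thus a $K$-isomorphism from $E_x$ onto a member of $\cale$. The number of frames of $x$ is
\[
n(x)=[K^sK\la x\ra E_x:K^sK\la x\ra],
\]
which is finite because $E_x\subseteq kL_x$.

Let $E\in\cale$, say $E\subseteq\Omega_i=E^s$, and let $s\in\Sigma(E)$. Define $X_E(s)$ to be the set of $k$-split generic points $x\in G(M_s)$ such that $E_x=E$ and the identity of $E$ is a frame of $x$. For a $K$-definable $Y\subseteq G$, put
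\[
\nu(Y)=\sum_{E\in\cale}\ \int_{\Sigma(E)}\ \sum_{x\in X_E(s)\cap Y(M_s)}\frac1{n(x)}\ d\mu_E(s)\ \in R .
\]

These integrals are finite sums. Indeed, any $x\in X_E(s)$ is one of the finitely many conjugates of $\xi_i$ over $K^sE$. Fix such a conjugate $x$. The field $EL_x$ is finite over $E$, since it is finite over $K\la x\ra E=E(x)$. So the set of $s$ with $x\in X_E(s)\cap Y(M_s)$ has finite level, by Corollary \ref{level} and Corollary \ref{E}(2). On this set $n(x)$ does not depend on $s$.

Thus $\nu$ is non-negative and finitely additive. If $E\in\cale$ arises as $E_{\xi_i}$ from a section $s$, then $s\in\Sigma(E)$ and $\xi_i\in X_E(s)$. So $\nu(G)>0$ by Proposition \ref{mu}(1).
\end{para}

\begin{prop}\label{inv}
For every $K$-definable $Y\subseteq G$ and every $h\in H$, we have $\nu(hY)=\nu(Y)$.
\end{prop}

\begin{proof}
We count in two ways. For a $K$-isomorphism $\theta:E\to E'$ between members of $\cale$, let $X_\theta(s,Y,h)$ be the set of $x\in X_E(s)\cap Y(M_s)$ such that $\theta$ is a frame of $hx$. Put
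\[
\nu_\theta(Y,h)=\int_{\Sigma(E)}\ \sum_{x\in X_\theta(s,Y,h)}\frac1{n(x)\,n(hx)}\ d\mu_E(s).
\]

If $x\in X_E(s)$, then $hx$ is generic and $k$-split, and $E_{hx}=E$. So exactly $n(hx)$ of the maps $\theta$ with domain $E$ are frames of $hx$. As $s$ varies, the pair $(x,hx)$ ranges over a finite set of tuples in $E^s$, by Lemma \ref{lambda}(2). Each value is taken on a set of finite level, by Corollary \ref{level}. This value and $E$ determine the frames of $hx$. So the integrals are defined, only finitely many of them are non-zero, and
\[
\nu(Y)=\sum_\theta\nu_\theta(Y,h).
\]
The same argument gives
\[
\nu(hY)=\sum_\theta\nu_{\theta\inv}(hY,h\inv).
\]

Fix $\theta:E\to E'$. Since $E$ and $E'$ are regular over $K$, it extends to a $K^s$-isomorphism $\tilde\theta:E^s\to E'^s$. The map $s\mapsto s'=\tilde\theta s\tilde\theta\inv$ carries $\mu_E$ to $\mu_{E'}$, by Proposition \ref{mu}(2). For a $k$-split generic $x\in G(M_s)$ with $E_x=E$, put $x'=\tilde\theta(hx)\in G(M_{s'})$. Then $h\inv x'=\tilde\theta(x)$, and:
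\begin{itemize}
\item $x\in Y(M_s)$ if and only if $x'\in(hY)(M_{s'})$;
\item $\theta$ is a frame of $hx$ if and only if $\mathrm{id}_{E'}$ is a frame of $x'$;
\item $\mathrm{id}_E$ is a frame of $x$ if and only if $\theta\inv$ is a frame of $h\inv x'$;
\item $n(x)\,n(hx)=n(x')\,n(h\inv x')$.
\end{itemize}
So $x\mapsto x'$ is a weight preserving bijection from $X_\theta(s,Y,h)$ onto $X_{\theta\inv}(s',hY,h\inv)$. Hence $\nu_\theta(Y,h)=\nu_{\theta\inv}(hY,h\inv)$. Summing over $\theta$ finishes the proof.
\end{proof}

\begin{thm}\label{finite}
Every group definable in a PAC field of finite degree of imperfection is definably amenable.
\end{thm}

\begin{proof}
For each $H$ as above, the standard part of $\nu(Y)/\nu(G)$ is a real-valued finitely additive probability measure on the definable subsets $Y$ of $G$. It is invariant under $H$ by Proposition \ref{inv}. The space of such probability measures is compact for pointwise convergence, and invariance under a given element is a closed condition. So some measure is invariant under all of $G(K)$.
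\end{proof}

\section{Extension to the remaining fields}

\subsection{Infinite degree of imperfection}

As in \cite{CR1}, we pass to a limit by means of an ultraproduct. Here it is the degree of imperfection which tends to infinity.

\begin{lem}\label{elementary}
The class of fields in which all definable groups are definably amenable is elementary.
\end{lem}

\begin{proof}
By compactness of the space of measures, $G$ is definably amenable if and only if the following holds. For all definable $Y_1,\dots,Y_l\subseteq G$ and $h_1,\dots,h_l\in G$, there is a probability measure on the finite Boolean algebra generated by the sets $Y_j$ and $h_jY_j$ which gives $Y_j$ and $h_jY_j$ the same measure for each $j$. Whether such a measure exists depends only on which Boolean combinations of these sets are empty. For given formulas defining $G$ and the $Y_j$, this is a first-order condition on the parameters and the $h_j$.
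\end{proof}

\begin{thm}\label{main}
Let $K$ be any PAC field and $G$ a group definable in $K$. Then $G$ is definably amenable, and has a measure invariant under both left and right translations. Moreover, every non-empty interpretable set on which $G$ acts definably carries a $G$-invariant finitely additive probability measure on its definable subsets.
\end{thm}

\begin{proof}
For definable amenability, Theorem \ref{finite} lets us assume that $K$ has characteristic $p$ and an infinite $p$-basis. Let $K_j$ be obtained from $K$ by adjoining all $p$-power roots of all but $j$ elements of this basis. Then $K_j$ is PAC, $[K_j:K_j^p]=p^j$, and $\gal(K_j)\to\gal(K)$ is an isomorphism.

Let $\calu$ be a non-principal ultrafilter on $\mathbb N$, and put $K'=\prod_jK_j/\calu$. By Remark \ref{ultra}, the restriction $\gal(K')\to\gal(K^{\calu})$ is an isomorphism. Both fields are PAC of infinite degree of imperfection. Fact \ref{facts}(3) with $E=\mathbb F_p$ gives $K'\equiv K^\calu\equiv K$. By Theorem \ref{finite} and Lemma \ref{elementary}, all groups definable in $K$ are definably amenable.

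If $G$ acts definably on $X$ and $x_0\in X$, push a left invariant measure forward along $g\mapsto gx_0$. This gives an invariant measure on $X$. Applying this to the action $(g,h)\cdot x=gxh\inv$ of $G\times G$ on $G$ gives a measure invariant on both sides.
\end{proof}

\subsection{Interpretable groups}

By Theorem \ref{main}, the quotient of a definable group by a definable normal subgroup is definably amenable. Arbitrary interpretable groups behave differently.

\begin{rem}\label{eq}
(Cf.\ the introduction of \cite{CR2}.) Some perfect PAC field interprets a group which is not definably amenable. Take the free group on two generators, with predicates for the four sets of reduced words beginning with a given letter. These sets form a paradoxical decomposition. The structure is interpretable in a graph \cite[5.5.1]{Ho}, and every graph is interpretable in a perfect PAC field \cite[Chapter 28]{FJ}. In that field the four sets are still definable subsets of the interpreted group, so no invariant measure exists. By Theorem \ref{main}, this group is not the image of any definable group under a definable homomorphism.
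\end{rem}

\begin{para}\textbf{Some questions.}
\begin{itemize}
\item Does the structure theorem of \cite{HP} survive in arbitrary PAC fields? That is, does every definable group have a definable subgroup of finite index which maps definably, with finite kernel, into an algebraic group?
\item Can the invariant measure always be chosen with rational values? Can it be chosen definable?
\item For which PAC fields are all interpretable groups definably amenable?
\end{itemize}
\end{para}

\end{document}
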